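\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\Sm}{\mathsf{Sym}}
\newcommand{\tr}{\operatorname{tr}}

\title{On proper Jordan schemes and tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Cameron asked in 2003 whether every Jordan scheme is obtained by symmetrizing a coherent configuration. Muzychuk, Reichard and Klin found infinite series of counterexamples, called {\it proper} Jordan schemes: one of rank five, proper already on the parameter level, and one of unbounded rank. We prove their existence theorem by a single elementary construction, which places an affine plane at each vertex of a regular tournament. The Jordan product forgets the directions of the arcs, while the ordinary product recovers them. This gives, in every rank $r\geq 5$, infinitely many Jordan schemes that are proper on the parameter level.
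\end{abstract}

\section{Introduction}\label{intro}

Jordan schemes go back to the work of Shah \cite{S59} on block designs. They are defined like symmetric association schemes, except that the span of the adjacency matrices has to be closed only under the Jordan product. Merging each relation of an association scheme with its transpose always produces one (see Bailey \cite{B04}), and Cameron \cite{C03} asked whether all of them arise in this way. Those which do not are called {\it proper}. The first examples appeared in \cite{KMR}. The main result of Muzychuk, Reichard and Klin \cite{MRK} is that there are proper Jordan schemes of arbitrarily large rank, and infinitely many of rank five whose parameters are not shared by any improper scheme.

The proof in \cite{MRK} uses two constructions. The rank five series is verified through strongly regular graphs, Hoffman colorings and a theorem of Haemers and Tonchev, and its properness through a three-case analysis which draws on the structure theory of association schemes. The series of large rank comes from switching in certain non-commutative association schemes, whose existence is quoted. Later, Hanaki and Yoshikawa \cite{HY} found two more examples, of orders $16$ and $32$. Suda \cite{Su} gave a short construction of rank five and order $2(q^2+q+1)$, with properness proved by character sums and a multiplier theorem. It requires $q^2+q+1$ to be prime, and so is not known to give infinitely many schemes. The thin Jordan schemes attached to non-associative loops in \cite{MPW} are not symmetric.

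Here we prove the existence theorem by one construction, which is checked by three matrix products. Each of them follows from the fact that two non-parallel lines of an affine plane meet in one point. The third product also displays a tournament, and this shows that the scheme is proper. Two parity counts then give properness on the parameter level. Apart from the existence of affine planes, we use only the elementary facts recalled in Subsection~\ref{notation}.

Several ingredients are known. One of our colors is the graph of Wallis and Fon-Der-Flaass \cite{W,FDF}, and the idea of using such graphs in Jordan schemes belongs to \cite{KMR,MRK}. The closest construction is Suda's, which has two blocks carrying a Paley graph and its complement, with two further colors between them. Affine planes colored by chosen sets of parallel classes also occur in an association scheme of Greaves and Yip \cite[Section 7.2]{GY}. The use of a tournament appears to be new.

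Section~\ref{main} contains the main theorem and its complete proof.

The remaining sections are not needed for it. In Section~\ref{series} we give short proofs for the two particular series of \cite{MRK}. In Section~\ref{small} we reprove the result of \cite{MRK} on rank at most five. Together with the main theorem, it shows that the ranks of proper Jordan schemes are exactly the integers $r\geq 5$.

\subsection{Notation and definitions}\label{notation}

All matrices are real, and a relation on a finite set $\Omega$ is identified with its adjacency matrix. We write $I$ and $J$ for identity and all-one matrices of any size, $X\circ Y$ for the entrywise product, and $X\star Y=\frac12(XY+YX)$ for the Jordan product.

A (symmetric) {\it Jordan configuration} is a partition of $\Omega^2$ into symmetric relations, called {\it colors}, whose linear span $\cJ$ contains $I$ and is closed under $\star$. Its {\it order} is $|\Omega|$ and its {\it rank} is the number of colors. Its {\it parameters} are the structure constants of $\star$ in the basis of colors. It is a {\it Jordan scheme} if $I$ is a color. In that case each color $C$ is a regular graph, and its valency is the coefficient of $I$ in $C^2$.

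A {\it coherent algebra} is a space $\cA$ of matrices which contains $I$ and $J$ and is closed under transposition, ordinary multiplication and $\circ$. A Jordan configuration is {\it improper} if $\cJ$ is the set $\widetilde{\cA}$ of all symmetric matrices of some coherent algebra $\cA$, and {\it proper} otherwise.

If $X\in\cA$ and $c\in\bR$, then the relation $\{(\alpha,\beta)\,|\,X_{\alpha,\beta}=c\}$ is an entrywise polynomial in $X$, so it lies in $\cA$ (the {\it Schur-Wielandt principle}). Hence $\cA$ has a basis of {\it basic relations}, which partition $\Omega^2$ and are permuted by transposition \cite{H87}. If $\cJ=\widetilde{\cA}$, then each color is either basic or of the form $T+T^\top$ with $T$ basic. For a Jordan scheme it follows that $I$ is basic. The diagonals of $TT^\top$ and $T^\top T$ then show that every basic relation $T$ has constant row and column sums.

\section{Jordan schemes constructed from tournaments}\label{main}

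This section is devoted to the following statement.

\begin{theorem}\label{thm}
Let $r\geq 5$ and let $q$ be an odd prime power.
\begin{enumerate}
\item[{\rm (a)}] There is a proper Jordan scheme $\XX_r(q)$ of rank $r$ and order $2^{r-5}q^2(q+2)$.
\item[{\rm (b)}] If $q\equiv 3\pmod 4$, then every Jordan scheme with the parameters of $\XX_r(q)$ is proper.
\end{enumerate}
\end{theorem}

Put $s=(q+1)/2$ and define a tournament on $\Z_{q+2}=\Z_{2s+1}$ by
\[
i\to j\iff j-i\in\{1,\dots,s\}.
\]
For each vertex $i$ take an affine plane $\Omega_i$ of order $q$. Label its $q+1$ parallel classes by the vertices $j\neq i$, and number the lines of each class from $1$ to $q$. On the disjoint union $\Omega$ of these planes, color the pairs of distinct points as follows.
\begin{itemize}
\item Two points of $\Omega_i$ lie on a unique line, of class $j$ say. The pair has color $A$ if $i\to j$, and color $A'$ if $j\to i$.
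\item Let $\alpha\in\Omega_i$, $\beta\in\Omega_j$ and $i\neq j$. The pair has color $R$ if the line of class $j$ through $\alpha$ has the same number as the line of class $i$ through $\beta$. Otherwise it has color $R'$.
\end{itemize}
These relations are symmetric. The valencies of $A,A',R,R'$ are
\begin{equation}\label{val}
\tfrac{q-1}{2}(q+1),\qquad \tfrac{q-1}{2}(q+1),\qquad q(q+1),\qquad q(q-1)(q+1).
\end{equation}

\begin{prop}\label{jordan}
The relations $I,A,A',R,R'$ form a Jordan scheme $\XX_5(q)$.
\end{prop}

\begin{proof}
Put $E=I+A+A'$ and $L=A+sI$, so that the colors have the same span $\cJ$ as $I,J,E,L,R$. Write $X_{ij}$ for the $\Omega_i\times\Omega_j$ block of a matrix $X$. Let $N_{ij}$ be the $q^2\times q$ incidence matrix of the points of $\Omega_i$ and its lines of class $j$. Each row of $N_{ij}$ contains a single $1$, and the axioms of an affine plane give
\[
N_{ij}^\top N_{ij}=qI,\qquad N_{ij}^\top N_{i\ell}=J\quad(j\neq\ell),\qquad \sum_{j\neq i}N_{ij}N_{ij}^\top=qI+J.
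\]
The non-zero blocks of $L$ and $R$ are
\[
L_{ii}=\sum_{\ell:\,i\to\ell}N_{i\ell}N_{i\ell}^\top,\qquad R_{ij}=N_{ij}N_{ji}^\top\quad(i\neq j).
\]
Their row and column sums are $sq$ and $q$, respectively. Hence $EL=LE=sqE$ and $ER=RE=q(J-E)$. Also $E^2=q^2E$, and all products with $J$ are multiples of $J$. Only $L^2$, $R^2$ and $L\star R$ remain. Multiplying the blocks gives, for $i\neq j$,
\[
(L^2)_{ii}=qL_{ii}+s(s-1)J,\qquad (R^2)_{ii}=q(qI+J),\qquad (R^2)_{ij}=qJ,
\]
\begin{equation}\label{LR}
(LR)_{ij}=
\begin{cases}
qR_{ij}+(s-1)J & \text{if } i\to j,\\
sJ & \text{if } j\to i.
\end{cases}
\end{equation}
The other blocks of $L^2$ and $LR$ are zero. Thus $L^2,R^2\in\cJ$. Since $(RL)_{ij}$ is the transpose of $(LR)_{ji}$, the block $(LR+RL)_{ij}$ is the sum of the two lines of \eqref{LR}, whichever way the arc points. Therefore $LR+RL=qR+q(J-E)\in\cJ$.
\end{proof}

To pass from $\XX_r(q)$ to $\XX_{r+1}(q)$, take two disjoint copies and give one new color to all pairs between them (the usual wreath product). The colors are now $I_2\otimes C$, with $C$ an old color, and $(J_2-I_2)\otimes J$. They form a Jordan scheme because every $C$ is regular. We keep the letters $A,A',R,R',E,L$ for the corresponding block diagonal matrices. The valencies \eqref{val} do not change, and by the above proof the identities
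\begin{equation}\label{table}
\begin{aligned}
E^2&=q^2E, & R^2&=q^2I+q(E+R+R'),\\
E\star R&=q(R+R'),\qquad & A\star R&=\tfrac{q-1}{2}R+\tfrac q2R'
\end{aligned}
\end{equation}
hold for every $r$.

\begin{proof}[Proof of Theorem~\ref{thm}(a)]
Suppose that the colors of $\XX_r(q)$ span $\widetilde{\cA}$ for a coherent algebra $\cA$. Let $Z\in\cA$ be the relation on which $LR$ takes the value $s$. By \eqref{LR}, in each copy of $\XX_5(q)$ we have $Z_{ij}=J$ if $j\to i$, and $Z$ is zero elsewhere. So all entries of $(Z^\top Z)_{ij}$ equal $q^2$ times the number of common out-neighbors of $i$ and $j$.

The matrix $Z^\top Z\in\cA$ is symmetric, hence constant on $R$, and $R$ meets every $\Omega_i\times\Omega_j$ with $i\neq j$. But the vertices $0,1$ have $s-1$ common out-neighbors, while $0,2$ have $s-2$. This is a contradiction.
\end{proof}

For part (b) we use a count taken from the proof of \cite[Proposition 4.3]{MRK}.

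\begin{prop}\label{basic}
Let $C$ be a color of valency $k\equiv0\pmod 4$ in a Jordan scheme with $\cJ=\widetilde{\cA}$, and let $g$ be the largest power of $2$ dividing $k$. If $g$ divides the valency of every color other than $I$ which occurs in $C^2$, then $C$ is a basic relation of $\cA$.
\end{prop}

\begin{proof}
Otherwise $C=T+T^\top$, where $T$ is basic of valency $k/2$. The symmetric matrix $TT^\top-\frac k2I$ is an integer combination of the colors other than $I$ which occur in $C^2$. So $g$ divides its row sum $\frac k2(\frac k2-1)$. But $\frac k2-1$ is odd, and $g$ does not divide $\frac k2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}(b)]
A Jordan scheme with the same parameters satisfies \eqref{val} and \eqref{table}. In particular, $E=I+A+A'$ is an equivalence relation. Suppose that its colors span $\widetilde{\cA}$. The valencies \eqref{val} are multiples of $q+1$, so $R$ is basic by Proposition~\ref{basic}. Hence $ER$ and $AR$ are constant on $R$. As $R$ is symmetric, their transposes $RE$ and $RA$ take the same respective values there. By \eqref{table} these values are $q$ and $(q-1)/2$.

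Take $(\alpha,\beta)\in R$, and let $\Delta$ be the set of $R$-neighbors of $\beta$ in the $E$-class of $\alpha$. Then $|\Delta|=(ER)_{\alpha,\beta}=q$, and each $\gamma\in\Delta$ has $(AR)_{\gamma,\beta}=(q-1)/2$ neighbors of color $A$ in $\Delta$. We have found a regular graph of odd order and odd valency, which is impossible.
\end{proof}

\noindent{\bf Remark.} The smallest member of the series, $\XX_5(3)$, has order $45$ and valencies $1,4,4,12,24$.

\section{The WFDF and switching constructions}\label{series}

Both constructions of this section are due to Muzychuk, Reichard and Klin. We change only the proofs.

\subsection{The WFDF series}

Let $d\geq2$, $V=\Z_3^d$, $n=3^d$, $t=(n-1)/2$ and $\Omega=V\times\{0,\dots,t\}$. For $i\neq j$ choose non-constant affine functions $f_{ij}:V\to\Z_3$ so that, for each fixed $i$, the kernels of their linear parts run over the $t$ hyperplanes through zero. Let $S$ join distinct points with the same second coordinate, and put
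\[
R_a=\{((x,i),(y,j))\,|\,i\neq j,\ f_{ij}(x)+f_{ji}(y)=a\},\qquad a\in\Z_3.
\]
Permutations of $\Z_3$ are affine and its $3$-cycles are translations, so this covers all the schemes of \cite[Theorem 4.2]{MRK}.

\begin{theorem}[{\cite[Theorem 4.2, Proposition 4.3]{MRK}}]
The relations $I,S,R_0,R_1,R_2$ form a Jordan scheme, in which $S$ is a disjoint union of $n$-cliques and each $R_a$ has valency $k=n(n-1)/6$. If $d$ is even, then every rank five Jordan scheme with these two properties is proper.
\end{theorem}

\begin{proof}
With $E=I+S$ we have $E^2=nE$ and $ER_a=R_aE=\frac n3(J-E)$, and $R_a$ has valency $tn/3=k$. The entry of $R_aR_b$ at $((x,i),(y,j))$ counts the points $(z,\ell)$, $\ell\neq i,j$, with
\[
f_{\ell i}(z)=a-f_{i\ell}(x),\qquad f_{\ell j}(z)=b-f_{j\ell}(y).
\]
If $i\neq j$, the equations are independent and the entry is $(t-1)n/9$. If $i=j$, there are $n/3$ solutions $z$ when $f_{i\ell}(x)-f_{i\ell}(y)=a-b$, and none otherwise. The entry of $R_a\star R_b$ is then $hn/3$ for $a=b$ and $(t-h)n/6$ for $a\neq b$, where $h$ is the number of hyperplanes through zero containing $x-y$. Since $h$ depends only on whether $x=y$, we have a Jordan scheme.

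Now let $d$ be even, and suppose that a scheme with the two stated properties has $\cJ=\widetilde{\cA}$. By Proposition~\ref{basic}, $S$ is basic. Let $U$ be a basic relation disjoint from $E$, of valency $u\in\{k,k/2\}$. Let $p$ be the value of $R_0S$ on $U$, and $p'$ the value of $U^\top R_0$ on $S$. Evaluating $\tr(U^\top R_0S)$ in two ways gives $up=(n-1)p'$. Thus all entries of $kR_0S$ outside $E$ are multiples of $n-1$.

Since $n\nmid k$, a point $\alpha$ has an $R_0$-neighbor $\beta$ and a non-neighbor $\gamma$ lying in one clique. Then $(R_0S)_{\alpha,\gamma}-(R_0S)_{\alpha,\beta}=1$. So $n-1$ divides $k$, that is, $6$ divides $3^d$, which is false.
\end{proof}

\subsection{The switching series}

Consider a coherent algebra with basic relations $C_i,S_i$ $(i\in\Z_m)$, where $C_0=I$ and
\[
C_iC_j=C_{i+j},\quad C_iS_j=S_{i+j}=S_jC_{-i},\quad S_iS_j=nC_{i-j}+\tfrac{n-1}{m}(J-E).
\]
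Here $E=\sum_iC_i$. By these rules the $C_i$ are permutation matrices, $E$ is an equivalence relation, and each $S_i$ is symmetric of valency $n$. Let $P$ be the diagonal $\{0,1\}$-matrix of one $E$-class, and put
\[
Q=I-P,\qquad B_i=PS_iQ+QS_iP,\qquad W_i=QS_iQ.
\]
Since $PS_iP=0$, we have $S_i=B_i+W_i$. The switched relations are $T_i=B_i+W_{-i}$. We assume $m\geq3$ and $n>1$, as otherwise $T_i=S_i$ and nothing is switched.

\begin{theorem}[{\cite[Theorem 5.1]{MRK}}]
The relations $C_i\cup C_{-i}$ and $T_i$, $i\in\Z_m$, are the colors of a proper Jordan scheme.
\end{theorem}

\begin{proof}
The span of the matrices $C_i+C_{-i}$ is closed under multiplication. As $P$ commutes with each $C_i$, the rule $C_iX_j=X_{i+j}=X_jC_{-i}$ holds for $X=B$ and for $X=W$. It gives
\[
(C_i+C_{-i})\star T_j=T_{j+i}+T_{j-i}
\]
and $X_iX_j=C_{i-j}X_0^2$. In particular, $W_{-i}W_{-j}=W_jW_i$. Moreover, $B_iW_j=PS_iS_jQ=\frac{n-1}{m}PJQ$ does not depend on $i,j$. So, with $M=\frac{n-1}{m}(PJQ+QJP)$,
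\[
S_iS_j=B_iB_j+M+W_iW_j,\qquad T_iT_j=B_iB_j+M+W_jW_i.
\]
Therefore $T_i\star T_j=S_i\star S_j$, which is a combination of $C_{i-j}+C_{j-i}$ and $J-E$. Hence we have a Jordan scheme.

Since $S_0E=J-E$, each point has exactly one $S_0$-neighbor in each of the $n$ other classes. Thus $B_0^2\circ E=nP+Q$ and $W_0^2\circ E=(n-1)Q$. As in \cite{MRK}, consider
\[
K=(T_1T_0)\circ E=C_1(nP+Q)+(n-1)C_{-1}Q.
\]
Every coherent algebra containing the colors contains the symmetric matrix $K\circ K^\top=(n-1)(C_1+C_{-1})Q$. This matrix is not constant on $C_1\cup C_{-1}$, so the scheme is proper.
\end{proof}

\section{Jordan configurations of rank at most five}\label{small}

We conclude by showing that the bound $r\geq5$ in Theorem~\ref{thm} cannot be lowered.

\begin{theorem}[{\cite[Theorem 3.1]{MRK}}]\label{bound}
A proper Jordan configuration has rank at least five. If its rank is five, then it is a Jordan scheme and $\cJ\cong\bR\oplus\bR\oplus\Sm_2(\bR)$ as a Jordan algebra.
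\end{theorem}

Here $\Sm_2(\bR)$ consists of the symmetric $2\times2$ matrices. The original proof uses the Jordan--von Neumann--Wigner classification and a theorem on decompositions of a complete graph into strongly regular graphs. In the next proposition both are replaced by the classical Peirce decomposition, which we derive on the way, and an integrality argument.

\begin{prop}\label{peirce}
If the colors of a Jordan scheme do not all commute, then its rank is at least five, and equality implies $\cJ\cong\bR\oplus\bR\oplus\Sm_2(\bR)$.
\end{prop}

\begin{proof}
The space $\cJ$ contains all polynomials in any one of its members, in particular the spectral projections. With $X,Y,Z$ it contains $XYX=2X\star(X\star Y)-X^2\star Y$, and hence $XYZ+ZYX$.

Put $v=|\Omega|$. Write $I=F_0+\dots+F_h$ as a sum of non-zero, pairwise orthogonal projections from $\cJ$, with $F_0=J/v$ and $h$ maximal. Then $F_i\cJ F_i=\bR F_i$, since otherwise a spectral projection would split $F_i$. The colors are regular, so they commute with $F_0$. Therefore
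\[
\cJ=\bigoplus_{i=0}^h\bR F_i\ \oplus\bigoplus_{1\leq i<j\leq h}\cJ_{ij},\qquad
\cJ_{ij}=\{F_iXF_j+F_jXF_i\,|\,X\in\cJ\}.
\]
As the colors do not all commute, we may assume that $\cJ_{12}\neq0$. The rank is then at least $h+2$.

If $0\neq Y\in\cJ_{12}$, then $F_1Y=YF_2\neq0$ and $Y^2=c_1F_1+c_2F_2$. From $c_1F_1Y=F_1Y^3=c_2F_1Y$ we get $c_1=c_2>0$. From $\tr(F_1Y^2)=\tr(YF_2Y)=\tr(F_2Y^2)$ we then get $\tr F_1=\tr F_2$. The matrices $F_1,F_2,Y/\sqrt{c_1}$ multiply under $\star$ like the standard basis of $\Sm_2(\bR)$. This proves both claims when $h\geq3$.

Suppose that $h=2$, so the rank is at least four. Let $C\neq I$ be a color and write its valency as $\rho(v-1)$, where $0<\rho<1$. The matrix $X=C-\rho(J-I)$ has zero row sums and zero trace, so $X=a(F_1-F_2)+Y$ with $a\in\bR$ and $Y\in\cJ_{12}$. The two summands anticommute, so $X^2$ is a multiple of $F_1+F_2=I-J/v$. Expanding $X^2$, we see that $C^2+2\rho C$ is constant off the diagonal. Comparing an edge of $C$ with a non-edge gives $2\rho\in\Z$. Thus every color other than $I$ has valency $(v-1)/2$ and the rank is three, a contradiction.
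\end{proof}

\begin{proof}[Proof of Theorem~\ref{bound}]
If the colors commute, then $\cJ$ is itself a coherent algebra. So Proposition~\ref{peirce} settles the case of Jordan schemes. For the other case we follow \cite[Proposition 3.4]{MRK}.

Suppose that the rank is at most five and that $I$ is a sum of $f\geq2$ colors $P_i$, supported on sets $\Omega_i$. The $f(f+1)/2$ matrices $P_iJP_j+P_jJP_i$, $i\leq j$, lie in $\cJ$ and have disjoint supports. Hence $f=2$, and each color lies inside one $\Omega_i$ or between the two. The diagonal of $C^2$ shows that a color $C$ has constant degree on each $\Omega_i$. Two colors between $\Omega_1$ and $\Omega_2$ would therefore force $|\Omega_1|,|\Omega_2|\geq2$, and rank at least six. So there is just one such color.

The colors inside each $\Omega_i$ form a Jordan scheme of rank at most three, and they commute by Proposition~\ref{peirce}. Together with $\Omega_1\times\Omega_2$ and $\Omega_2\times\Omega_1$ they span a coherent algebra $\cA$ with $\widetilde{\cA}=\cJ$. The configuration is therefore improper.
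\end{proof}

\begin{thebibliography}{99}

\bibitem{B04} R.~A.~Bailey, {\it Association Schemes: Designed Experiments, Algebra and Combinatorics}, Cambridge University Press, 2004.

\bibitem{C03} P.~J.~Cameron, Coherent configurations, association schemes and permutation groups, in: {\it Groups, Combinatorics and Geometry (Durham, 2001)}, World Scientific, 2003, 55--71.

\bibitem{FDF} D.~G.~Fon-Der-Flaass, New prolific constructions of strongly regular graphs, {\it Adv. Geom.} 2 (2002), 301--306.

\bibitem{GY} G.~Greaves, J.~Yip, Graphs with three eigenvalues from group divisible designs, arXiv:2610.21724.

\bibitem{HY} A.~Hanaki, M.~Yoshikawa, On new proper Jordan schemes related to quaternion and octonion algebras, arXiv:2509.01865.

\bibitem{H87} D.~G.~Higman, Coherent algebras, {\it Linear Algebra Appl.} 93 (1987), 209--239.

\bibitem{KMR} M.~Klin, M.~Muzychuk, S.~Reichard, Proper Jordan schemes exist. First examples, computer search, patterns of reasoning. An essay, arXiv:1911.06160.

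\bibitem{MPW} M.~Muzychuk, C.~Pech, A.~Woldar, Classification of thin Jordan schemes, {\it Algebr. Comb.} 9 (2026), 811--830.

\bibitem{MRK} M.~Muzychuk, S.~Reichard, M.~Klin, On Jordan schemes, arXiv:1912.04551.

\bibitem{S59} B.~V.~Shah, A generalisation of partially balanced incomplete block designs, {\it Ann. Math. Statist.} 30 (1959), 1041--1050.

\bibitem{Su} S.~Suda, A construction of proper Jordan schemes of rank $5$, arXiv:2611.30231.

\bibitem{W} W.~D.~Wallis, Construction of strongly regular graphs using affine designs, {\it Bull. Austral. Math. Soc.} 4 (1971), 41--49.

\end{thebibliography}

\end{document}
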